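\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\edge}[1]{\overset{#1}{\rule[0.5ex]{1.2em}{0.5pt}}}
\renewcommand{\arraystretch}{1.25}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cones and the enumeration of twisted cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ellingsrud and Str{\o}mme on the
numbers of twisted cubics on general complete intersection Calabi--Yau
threefolds. We apply Bott's formula to the $\CC^*$-action that preserves
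the cone over a hyperplane section. This section contains no rational
curve of low degree, so only six fixed components contribute. The result
is one formula for all five threefolds, which can be evaluated by hand.
\end{abstract}

\maketitle

\section{Introduction}

When Bott's formula is used to count curves on a complete intersection,
the weights are usually chosen to be general. The fixpoints are then easy
to describe, but there are so many that the sum is left to a computer.

In this note we choose the weights to suit the variety. A general
complete intersection Calabi--Yau threefold has only finitely many
rational curves of degree at most three, so a general hyperplane section
$S$ has none. The cone over $S$ is a degeneration of the threefold. It is
invariant under $\CC^*$, and its only rational curves of degree at most
three are its rulings. Only stable maps onto rulings can therefore
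contribute to Bott's formula, and in degree three the fixed ones have six
possible shapes.

\subsection{Main results}
Let $W\subset\PP^n$ be a general complex complete intersection of type
$(d_1,\dots,d_{n-3})$, where $d_i\ge2$ and $\sum d_i=n+1$. We prove the
following result, which is Theorem~1.1 of \cite{ES}.

\begin{thm}[Ellingsrud--Str{\o}mme]\label{main}
The number $n_3$ of twisted cubics on $W$ is finite and has these values:
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}\hline
Type & $5$ & $4,2$ & $3,3$ & $3,2,2$ & $2,2,2,2$\\ \hline
$n_3$ & $317206375$ & $15655168$ & $6424326$ & $1611504$ & $416256$\\ \hline
\end{tabular}
\end{center}
\end{thm}

By a twisted cubic we mean a smooth one. We also show that each is a
reduced point of the Hilbert scheme of $W$ (Lemma~\ref{general}), and
that $W$ contains no degenerate ones (Remark~\ref{limits}).

The five numbers come from one formula. Put $D=\prod d_i$ and $w=1-h$,
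and define power series in $h$ by
\begin{equation}\label{defb}
b_m=\frac{\prod_i\prod_{j=1}^{md_i}(md_ih+jw)}
         {m!\,w^{m-1}\prod_{j=1}^{m}(mh+jw)^n}\qquad(m=1,2,3).
\end{equation}
Primes indicate the same series in further variables $h'$, $h''$. For a
series $g$ in one, two or three of these variables, $[g]$ denotes the
coefficient of $h^2$, $(hh')^2$ or $(hh'h'')^2$, respectively.

\begin{thm}\label{formula}
We have $n_3=\frac D6\,(t_1-t_2+t_3-t_4+t_5+t_6)$, where
\begin{align*}
t_1&=\tfrac29\,[w(b_3-b_1)], & t_2&=[b_1b_2], & t_3&=[b_1^3/w],\\
t_4&=3\left[\frac{b_1b_2'}{2w+w'}\right], &
t_5&=3\left[\frac{b_1(b_1')^2}{w'(w+w')}\right], & t_6&=[b_1/w]^3.
\end{align*}
\end{thm}

The numbers were predicted in \cite{COGP} and \cite{LT}, and the quintic
was first treated in \cite{ES0}. The proof in \cite{ES} rests on the
description of the Hilbert scheme of twisted cubics by Piene and
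Schlessinger \cite{PS}. It finds the tangent representations at eight
types of fixpoints, and sums by computer over $650$ to $9100$ fixpoints,
depending on $n$. Kontsevich \cite{Ko} replaced the Hilbert scheme by the
space of stable maps. His sum runs over trees labelled by coordinate
points and is also evaluated by computer; see \cite{Da} as well. For
hypersurfaces, Jinzenji \cite{Ji} turned such sums into iterated
residues. The numbers also follow from the mirror theorem
\cite{Gi,LLY,Be,Ga}, which covers all degrees and needs a much longer
argument.

We use Kontsevich's space and his way of computing normal bundles. The
action fixing a point and a hyperplane, together with its fixed loci,
appears in Oprea's work \cite{Op} on the Chow groups of that space.
Localization on the zeros of an invariant section is the basic case of
\cite{GP}. Gu\'er\'e \cite{Gu} has used specialization to other singular
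invariant hypersurfaces to compute Gromov--Witten invariants. What I have
not found in the literature is the use of the cone over $S$ to discard
all but six terms, and the resulting Theorem~\ref{formula}.

\section{Bott's formula}\label{sec:bott}

We recall three general facts. None of them concerns complete
intersections.

First, let $M(\PP^n,m)$ be the space of stable maps $f\colon C\to\PP^n$
of genus zero and degree $m\ge1$. Thus $C$ is a nodal tree of projective
lines, and each contracted component carries at least three nodes. This
space is a smooth proper Deligne--Mumford stack of dimension
$m(n+1)+n-3$ \cite[\S1.3]{Ko}. By stability, a node divides $C$ into two
parts of positive degree. For $m\le3$ no component has more than three
nodes, so $C$ can be deformed only by smoothing nodes. The tangent space
$T_f$ is then given by the exact sequence (loc.\ cit.)
\begin{equation}\label{tangent}
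0\to\aut(C)\to H^0(C,f^*T_{\PP^n})\to T_f\to
\bigoplus_{\text{nodes}}T'\otimes T''\to0.
\end{equation}
Here $\aut(C)$ is the space of vector fields vanishing at the nodes, and
$T'$, $T''$ are the tangent lines of the two branches at a node.

Second, let $\E$ be a vector bundle of rank $\dim M$ on $M=M(\PP^n,m)$.
If a section $s$ has a smooth zero scheme $Z$, the excess intersection
formula (\cite[\S6.3]{Fu}, and \cite{Vi} for stacks) says that
\begin{equation}\label{excess}
\int_M\ctop(\E)=\int_Z\ctop\bigl(\operatorname{Coker}
(ds\colon N_{Z/M}\to\E|_Z)\bigr).
\end{equation}

Third, let $\CC^*$ act linearly on $\PP^n$, and suppose that $\E$ is
equivariant. On a connected component $B$ of the fixed locus of $M$, an
equivariant bundle $U$ splits according to weights, which may be
fractional. Write $U^0$ for the part of weight zero. The component $B$ is
smooth, with tangent bundle $T_M^0$. By the \emph{root} of a line bundle
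$L$ of weight $k$ we mean $k+c_1(L)$. Using the splitting principle, let
$e(U)$ be the product of the roots of $U$ of \emph{nonzero} weight. This
class is invertible, so $e$ extends to differences of bundles.

\begin{thm}[Bott's formula; {\cite[\S3]{Ko}, \cite{GP}}]\label{bott}
With this notation,
\[
\int_M\ctop(\E)=\sum_B\int_B\ctop(\E^0)\,e(\E-T_M).
\]
\end{thm}

An invariant section of $\E$ restricts on $B$ to a section of $\E^0$. If
it has no zero on $B$, then $\ctop(\E^0)=0$ and $B$ contributes nothing.

\section{Twisted cubics}

Let $F_1,\dots,F_{n-3}$ be the equations of $W$, and put $M=M(\PP^n,3)$.
A globally generated bundle on a tree of lines has no $H^1$. Hence the
spaces $\bigoplus_iH^0(C,f^*\OO(d_i))$ form a vector bundle $\E$ on $M$,
of rank $\sum(3d_i+1)=4n=\dim M$. The $F_i$ define a section $s$ of $\E$
whose zeros are the maps into $W$. We first relate the top Chern number
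of $\E$ to $n_3$, and then compute it.

\subsection{Curves of low degree}
The two statements of this subsection are well known; compare \cite{Ka}
for the first. The constant $1/27$ in the second is due to Aspinwall and
Morrison \cite{AM} and Manin \cite{Ma}, and the weights used to compute
it are those of Faber and Pandharipande \cite{FP}.

\begin{lem}\label{general}
Every connected reduced curve of degree at most $3$ on $W$ is smooth.
Only finitely many of these curves are rational, and each rational one
has normal bundle $\OO_{\PP^1}(-1)^{\oplus2}$ in $W$.
\end{lem}

\begin{proof}
Consider the following families of curves in $\PP^n$. The third column
gives the number of linear conditions that a member imposes on forms of
degree $d\ge1$. The fourth is its sum over the $d_i$.
\begin{center}\small
\begin{tabular}{|l|c|c|c|}\hline
Family & Dimension & Degree $d$ & Total\\ \hline
two incident lines & $3n-2$ & $2d+1$ & $3n-1$\\
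conic and incident line, not coplanar & $4n-1$ & $3d+1$ & $4n$\\
singular plane cubic & $3n+2$ & $3d$ & $3n+3$\\
smooth rational, degree $m\le3$ & $m(n+1)+n-3$ & $md+1$ & $m(n+1)+n-3$\\ \hline
\end{tabular}
\end{center}
In the first three rows the total exceeds the dimension, so the general
$W$ contains no such curve. Every singular connected reduced curve of
degree at most $3$ contains one of them. This proves the first assertion.

In the last row, the pairs $(R,(F_i))$ with all $F_i$ vanishing on the
curve $R$ form a vector bundle over a smooth open subset of the Hilbert
scheme. Its dimension equals that of the space of all $(F_i)$. By generic
smoothness, the fibre over a general $(F_i)$ is finite and reduced. Its
tangent space $H^0(N_{R/W})$ is therefore zero. Since $K_W$ is trivial,
the rank two bundle $N_{R/W}$ has degree $-2$, so it is
$\OO_{\PP^1}(-1)^{\oplus2}$.
\end{proof}

\begin{prop}\label{covers}
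If $n_1$ is the number of lines on $W$, then
$\int_M\ctop(\E)=n_3+n_1/27$.
\end{prop}

\begin{proof}
By the lemma, the image $R$ of a zero of $s$ is a smooth rational curve.
Its degree divides $3$. So the zero set of $s$ is the finite disjoint
union of the spaces $M_R\subset M$ of maps onto $R$, where $R$ is a
twisted cubic or a line on $W$. In the first case $M_R$ is a point
without automorphisms, and in the second it is $M(\PP^1,3)$.

By \eqref{tangent}, the normal space of $M_R$ at $f$ is
$H^0(f^*N_{R/\PP^n})$. The lemma gives $H^0(f^*N_{R/W})=0$, so the normal
bundle sequence of $R\subset W\subset\PP^n$ yields
\[
0\to H^0(f^*N_{R/\PP^n})\xrightarrow{\ ds\ }\E_f\to H^1(f^*N_{R/W})\to0.
\]
Thus the zero scheme of $s$ is smooth, and \eqref{excess} applies. A
twisted cubic contributes $1$. A line contributes the top Chern number of
the bundle $H^1(f^*\OO(-1))^{\oplus2}$ on $M(\PP^1,3)$.

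To find this number, let $\CC^*$ act on $\PP^1$ with tangent weights $1$
and $-1$ at $0$ and $\infty$. Linearize the two copies of $\OO(-1)$ with
weights $(0,1)$ and $(-1,0)$ at these points. There are finitely many
fixed maps. If one of them has a node, the node lies over $0$ or
$\infty$, so one of the two copies $L$ has weight zero there. Now $f^*L$
has no sections on either side of the node, so its fibre at the node
injects into $H^1(f^*L)$. Such a map therefore contributes zero.

The only other fixed map is $z\mapsto z^3$, which has three
automorphisms. Its tangent weights are $\pm\frac23,\pm1$ by
\eqref{tangent}, and the weights of the bundle are
$\pm\frac13,\pm\frac23$. Bott's formula gives
$\frac13\cdot\frac{4/81}{4/9}=\frac1{27}$.
\end{proof}

\begin{rem}\label{limits}
Every flat limit $Y$ of twisted cubics that lies on $W$ is smooth, so
$n_3$ is also the number of points of the Hilbert scheme counted in
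\cite{ES}. Indeed, since $M$ is proper, the cycle of $Y$ is that of a
stable map to $W$. As $\chi(\OO_Y)=1$, either $Y$ is a twisted cubic or
it has multiplicity three along a line $R$. In the second case, filter
$\OO_Y$ by the powers of the ideal of $R$. The graded pieces are
quotients of symmetric powers of $N_{R/W}^\vee$, hence globally
generated, and their ranks add up to $3$. This gives $\chi(\OO_Y)\ge3$,
a contradiction.
\end{rem}

\subsection{The torus action}
By Lemma~\ref{general} we may choose coordinates so that the hyperplane
$H=\{x_0=0\}$ contains none of the rational curves of degree at most $3$
on $W$. Put $S=W\cap H$ and $P=(1:0:\dots:0)$. Let $\CC^*$ act on linear
forms with weight $1$ on $x_0$ and weight $0$ on $x_1,\dots,x_n$. This
linearizes $\OO(1)$ and $\E$. The fixed locus in $\PP^n$ is $\{P\}\cup H$.

The following observation is the key step.

\begin{lem}\label{cone}
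The bundle $\E$ has an invariant section which is nonzero at every map
having a nonconstant component in $H$.
\end{lem}

\begin{proof}
Take the section defined by the invariant forms $F_i(0,x_1,\dots,x_n)$.
Its zeros are the maps into the cone over $S$ with vertex $P$. A
nonconstant component of such a map lying in $H$ would give a rational
curve of degree at most $3$ on $S$.
\end{proof}

Consider then a fixed map $f\colon C\to\PP^n$ with no nonconstant
component in $H$. Each nonconstant component covers an orbit closure,
that is, a line from $P$ to a point of $H$. It can be branched only over
these two points, so it has the form $z\mapsto z^m$. The nodes and
contracted components map to $\{P\}\cup H$.

We record $f$ by a tree $\Gamma$. Its edges are the nonconstant
components, labelled by their degrees $m$. Its \emph{black} vertices are
the connected components of $f^{-1}(P)$, and its \emph{white} vertices
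are those of $f^{-1}(H)$. Each edge joins two vertices of different
colours. A vertex of valence $1$, $2$ or $3$ is, respectively, a smooth
point, a node, or a contracted line with three nodes. As the labels add
up to $3$, there are six trees: one with a single edge, two with two
edges, and a path and two stars with three edges.

The map is determined by $\Gamma$ and by the images in $H$ of its $k$
white vertices, and these images are arbitrary. So the maps of type
$\Gamma$ form a closed irreducible locus $B_\Gamma$ of dimension
$k(n-1)$. An edge of degree $m$ has $m$ automorphisms, and therefore
\[
\int_{B_\Gamma}=\frac1{a_\Gamma}\int_{H^k},\qquad
a_\Gamma=|\Aut\Gamma|\prod_{\text{edges}}m.
\]

Each white vertex comes with the hyperplane class $h$ of its copy of
$H$, and hence with its own $w=1-h$ and $b_m$. An edge uses the classes
of its white end. The bundle $\OO(1)$ has root $1$ at $P$ and root $h$ on
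$H$. All tangent weights at $P$ are $1$, and the normal bundle of $H$ has
root $-w$. The tangent line of an edge of degree $m$ has root
$\omega=w/m$ at its black end and $\omega=-w/m$ at its white end. At a
vertex of valence $r$ where the edges have tangent roots
$\omega_1,\dots,\omega_r$, put
\[
\phi=\omega_1\quad(r=1),\qquad
\phi=\frac1{\omega_1+\omega_2}\quad(r=2),\qquad
\phi=\frac1{\omega_1\omega_2\omega_3}\quad(r=3).
\]

\begin{prop}\label{tree}
The locus $B_\Gamma$ is a connected component of the fixed locus. Its
contribution to Bott's formula for $\E$ is
\[
\frac D{a_\Gamma}\Bigl[\ \prod_{\mathrm{edges}}(-1)^m\frac{b_m}{w}\
\prod_{\mathrm{black}}\phi\ \prod_{\mathrm{white}}(-w)^{r-1}\phi\ \Bigr].
\]
\end{prop}

\begin{proof}
Put $V=\bigoplus_i\OO(d_i)-T_{\PP^n}$. A section over $C$ of a pulled
back bundle is a collection of sections over the edges $C_\epsilon$ that
agree at the vertices. Together with \eqref{tangent}, this gives
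\begin{equation}\label{ktheory}
\E-T_M=\sum_{\text{edges }\epsilon}H^0(C_\epsilon,f^*V)
-\sum_{\text{vertices }x}(r-1)V_{f(x)}
+\Bigl(\aut(C)-\sum_{\text{nodes}}T'\otimes T''\Bigr).
\end{equation}
We compute $e$ of the three terms in turn.

On an edge of degree $m$, filter sections by their order of vanishing at
the white end. Then $H^0(f^*\OO(d))$ has roots $dh+jw/m$ for
$0\le j\le md$, and $H^0(f^*\OO(H))$ has roots $-jw/m$ for $0\le j\le m$.
The roots of weight zero are those with $j=0$. The Euler sequence gives
$T_{\PP^n}=n\,\OO(1)+\OO(H)-\OO$. So the edge contributes
\[
\frac{\prod_i\prod_{j=1}^{md_i}(d_ih+jw/m)}
     {\prod_{j=1}^m(h+jw/m)^n\,(-jw/m)}=(-1)^m\frac{b_m}{w},
\]
since numerator and denominator both have $m(n+1)$ linear factors.

Next, $e(V)$ equals $D$ at $P$ and $(-w)^{-1}$ on $H$. So the second term
contributes $D^{1-r}$ at a black vertex and $(-w)^{r-1}$ at a white one.

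The space $\aut(C)$ has a trivial summand $z\,\partial/\partial z$ for
each edge, and a summand of root $\omega_1$ for each vertex of valence
$1$. A vertex of valence $2$ is a node of root $\omega_1+\omega_2$. A
vertex of valence $3$ carries three nodes, of roots
$\omega_1,\omega_2,\omega_3$. So the third term contributes $\phi$ at
every vertex.

It remains to collect the parts of weight zero. Each edge gives
$\bigoplus\OO_H(d_i)$ in $\E$ and $T_H+\OO$ in $T_M$, and this $\OO$
cancels against $z\,\partial/\partial z$. The second term of
\eqref{ktheory} removes $r-1$ of the $r$ copies at each white vertex.
Hence
\[
T_M^0=\sum_{\text{white}}T_H,\qquad
\E^0=\sum_{\text{white}}\ \bigoplus_i\OO_H(d_i).
\]
The first equality shows that the fixed locus has dimension $k(n-1)$
along $B_\Gamma$. As it is smooth, $B_\Gamma$ is a connected component.
The second gives $\ctop(\E^0)=\prod_{\text{white}}Dh^{n-3}$. Since
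$\dim H=n-1$, integrating a series $g$ against this class on $H^k$ yields
$D^k[g]$. The total exponent of $D$ is $k+\sum_{\text{black}}(1-r)$. This
is the number of vertices minus the number of edges, which is $1$.
\end{proof}

\subsection{The computation}

\begin{proof}[Proof of Theorem \ref{formula}]
Any fixed component other than the six $B_\Gamma$ consists of maps with a
nonconstant component in $H$. By Lemma~\ref{cone} it contributes zero.
The table lists the three products of Proposition~\ref{tree} for the six
trees. Unlabelled edges have degree one.
\begin{center}\small
\renewcommand{\arraystretch}{2.3}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\Gamma$ & $a_\Gamma$ & Edges & Black & White & Contribution$/D$\\ \hline
${\circ}\edge{3}{\bullet}$ & $3$ & $-\dfrac{b_3}{w}$ & $\dfrac w3$ &
 $-\dfrac w3$ & $\dfrac{[wb_3]}{27}$\\
${\bullet}\edge{}{\circ}\edge{2}{\bullet}$ & $2$ & $-\dfrac{b_1b_2}{w^2}$ &
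 $\dfrac{w^2}2$ & $\dfrac23$ & $-\dfrac{t_2}6$\\
star, white centre & $6$ & $-\dfrac{b_1^3}{w^3}$ & $w^3$ & $-\dfrac1w$ &
 $\dfrac{t_3}6$\\
${\circ}\edge{}{\bullet}\edge{2}{\circ}'$ & $2$ & $-\dfrac{b_1b_2'}{ww'}$ &
 $\dfrac2{2w+w'}$ & $\dfrac{ww'}2$ & $-\dfrac{t_4}6$\\
${\circ}\edge{}{\bullet}\edge{}{\circ}'\edge{}{\bullet}$ & $1$ &
 $-\dfrac{b_1(b_1')^2}{w(w')^2}$ & $\dfrac{w'}{w+w'}$ & $-\dfrac w2$ &
 $\dfrac{t_5}6$\\
star, black centre & $6$ & $-\dfrac{b_1b_1'b_1''}{ww'w''}$ &
 $\dfrac1{ww'w''}$ & $-ww'w''$ & $\dfrac{t_6}6$\\[1ex] \hline
\end{tabular}
\end{center}
The same argument applies to the Grassmannian $M(\PP^n,1)$. There the top
Chern number is $n_1$ by Lemma~\ref{general}, and the only tree is a
single edge. Hence $n_1=D[(-b_1/w)\cdot w\cdot(-w)]=D[wb_1]$. By
Proposition~\ref{covers}, we obtain $n_3$ by subtracting $n_1/27$ from
the sum of the six contributions. This turns the first entry of the last
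column into $t_1/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply out the linear factors of \eqref{defb} modulo $h^3$. The
coefficients of $1,h,h^2$ are as follows.
\begin{center}\small
\begin{tabular}{|l|l|l|l|}\hline
Type & $b_1$ & $b_2$ & $b_3$\\ \hline
$5$ & 120, 770, 1345 & 113400, 1847250, 9296325 &
 168168000, 4502435000, 39079268500\\
$4,2$ & 48, 256, 416 & 15120, 212832, 996096 &
 7392000, 173257600, 1402428800\\
$3,3$ & 36, 180, 297 & 8100, 108540, 506169 &
 2822400, 63282240, 508555476\\
$3,2,2$ & 24, 108, 168 & 3240, 40068, 177264 &
 672000, 14018400, 107281320\\
$2,2,2,2$ & 16, 64, 96 & 1296, 14688, 62208 &
 160000, 3088000, 22646400\\ \hline
\end{tabular}
\end{center}
For $t_4$ and $t_5$, expand $(3-2h-h')^{-1}$ and $(2-h-h')^{-1}$ as
geometric series. If $b_1=\alpha+\beta h+\gamma h^2+\cdots$ and
$g=g_0+g_1h+g_2h^2+\cdots$, the result is
\begin{align*}
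27\left[\frac{b_1\,g(h')}{2w+w'}\right]
 &=(\tfrac83\alpha+2\beta+\gamma)g_0+(4\alpha+4\beta+3\gamma)g_1
   +(4\alpha+6\beta+9\gamma)g_2,\\
16\left[\frac{b_1\,g(h')}{w+w'}\right]
 &=(3\alpha+3\beta+2\gamma)g_0+(3\alpha+4\beta+4\gamma)g_1
   +(2\alpha+4\beta+8\gamma)g_2.
\end{align*}
We use these with $g=b_2$ and $g=b_1^2/w$, respectively. For the quintic,
for instance, $b_1^2/w=14400+199200h+1114900h^2+\cdots$, and
\begin{align*}
t_4&=\tfrac19\,(3205\cdot113400+7595\cdot1847250+17205\cdot9296325),\\
t_5&=\tfrac3{16}\,(5360\cdot14400+8820\cdot199200+14080\cdot1114900).
\end{align*}
The other four terms are read off from products of the series. We find:
\begin{center}\small
\begin{tabular}{|r|r|r|r|r|r|}\hline
Type & $5$ & $4,2$ & $3,3$ & $3,2,2$ & $2,2,2,2$\\ \hline
$t_1$ & 7683740650 & 273149120 & 98949582 & 20725080 & 4346304\\
$t_2$ & 2690464500 & 108587520 & 40164984 & 9126000 & 2059776\\
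$t_3$ & 306540000 & 14192640 & 5400432 & 1330560 & 323584\\
$t_4$ & 19370731375 & 665669120 & 241014177 & 49189920 & 10099200\\
$t_5$ & 3287235000 & 125408256 & 46106334 & 10066032 & 2193408\\
$t_6$ & 11164327875 & 373248000 & 135005697 & 27000000 & 5451776\\ \hline
$6n_3/D$ & 380647650 & 11741376 & 4282884 & 805752 & 156096\\
$D$ & 5 & 8 & 9 & 12 & 16\\ \hline
$n_3$ & 317206375 & 15655168 & 6424326 & 1611504 & 416256\\ \hline
\end{tabular}
\end{center}
The last row is the table of the theorem.
\end{proof}

\section{Discussion}

The cone shortens the calculation in two ways. It removes every fixed
component containing a curve in $H$. On the six that remain,
$\ctop(\E^0)$ is the class of $S^k\subset H^k$, so each series is needed
only to second order, whatever the value of $n$.

Compared with \cite{ES}, the price is working on a stack and subtracting
the triple covers of lines. In return, the structure theory of the
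Hilbert scheme, the classification of its fixpoints and the computer are
no longer needed. Compared with proofs of the mirror theorem, we need no
auxiliary spaces of parametrized or relative maps, no recursion on the
degree and no change of variables.

The method can be checked on conics. There are three trees of degree two,
and Proposition~\ref{tree} gives the top Chern number
\[
D\Bigl(-\tfrac18[wb_2]+\tfrac14[b_1^2]
+\tfrac12\Bigl[\frac{b_1b_1'}{w+w'}\Bigr]\Bigr).
\]
For the quintic this is $609250+2875/8$, in agreement with \cite{Ka,Ko}.

The other enumerations in \cite{ES} are not treated here. In particular,
for Calabi--Yau hypersurfaces in $\PP^n$ with $n\ge6$ the hyperplane
section contains lines, so the proof of Lemma~\ref{cone} does not apply.

\end{document}
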